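\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Main Result}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Gaussian approximation of the small jumps of a L\'evy process in total
variation: a short proof and a corrected remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carpentier, Duval and Mariucci bounded the total variation distance between $n$
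increments of a L\'evy process with small jumps and a Gaussian sample, in terms
of the third and fourth cumulants and a remainder $1/n$. We give a short proof
of their bound, under weaker assumptions, from the Hellinger distance and
Cauchy's integral formula. The remainder needs a correction: we construct
processes which satisfy all the original assumptions, have negligible
cumulants, and lie at distance of order $n^{-1/2}$ from the Gaussian sample.
Our bound contains the missing term. It gives back the remainder $1/n$ for
stable-like jumps and for processes with a substantial Brownian part. A short
proof of the companion lower bound is included.
\end{abstract}

\section{Introduction}

A L\'evy process of infinite activity cannot be simulated jump by jump. The
usual remedy keeps the jumps above a threshold $\eps$ and replaces the others by
a Brownian motion with the same variance. Asmussen and Rosi\'nski \cite{AR}
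determined when this is justified in the sense of weak convergence. A
statistician who observes $n$ increments asks for more: can any test notice the
replacement? The answer depends on the total variation distance between two
product measures.

For one increment, total variation bounds were obtained by Mariucci and Rei\ss{}
\cite{MR} in the presence of a Brownian part, and by Chi \cite{Chi} for
approximations that match further cumulants. Bally and Qin \cite{BQ} and
Cl\'ement \cite{Cl} treat stochastic differential equations with jumps by
Malliavin calculus. The result on $n$ increments that concerns us is due to
Carpentier, Duval and Mariucci \cite{CDM}.\footnote{Numbering and quoted
statements refer to the arXiv text of \cite{CDM}. We have not compared it with
the journal text.}

To state it, let $X$ be a L\'evy process with Gaussian coefficient $\Sigma^2$
and with L\'evy measure $\nu$ supported in $[-\eps,\eps]$. Fix a sampling step
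$\Delta>0$ and $n\ge1$. Put $s^2=\Sigma^2+\int x^2\nu(dx)$, assumed positive,
and $\mu_j=\int x^j\nu(dx)$. The quantity to be bounded is
\[
D_n=\big\|\mathcal L(X_\Delta)^{\otimes n}
-\No(\E X_\Delta,\Delta s^2)^{\otimes n}\big\|_{TV}.
\]
The parameters of the problem are
\[
\ell=\log(e\vee n),\qquad a=\frac{\eps}{s\sqrt\Delta},\qquad
\rho=\sqrt{\frac{\mu_3^2}{\Delta s^6}+\frac{\mu_4^2}{\Delta^2s^8}},\qquad
\lambda=\nu(\R),\qquad p=e^{-\Delta\lambda}\1_{\{\Sigma=0\}}.
\]
Let $Y=(X_\Delta-\E X_\Delta)/(s\sqrt\Delta)$ and $\Psi(t)=\E e^{itY}-p$. For
$c\ge1$ and $\tau>0$, consider the condition
\begin{equation}\label{HPsi}\tag{$\mathcal H_\Psi$}
\int_{c\ell}^\infty|\Psi^{(k)}(t)|^2dt\le 2^kk!\,\tau^2 .
\end{equation}
Theorem 2 of \cite{CDM}, which is Main Result 1 there, assumes for constants
$c>1$, $C'>0$, $\tilde c\in(0,1]$ that
\begin{equation}\label{eq:assumptions}
\Delta\lambda\ge24\ell,\qquad a\le\frac{\tilde c}{\sqrt{\log n}},\qquad
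c\tilde c\le\frac{\sqrt\ell}4,\qquad
\eqref{HPsi}\text{ holds for }k\le401\ell\text{ with }\tau^2=C'n^{-2}.
\end{equation}
Its conclusion is that, with $C$ depending only on $c$ and $C'$,
\begin{equation}\label{eq:CDM}
D_n\le C\Big(\sqrt n\,\rho+\frac1n\Big).
\end{equation}
The argument in \cite{CDM}, the only one we know of, uses five auxiliary lemmas.
They include an induction on the derivatives of the characteristic function and
estimates for Hermite polynomials. We prove the following from one elementary
lemma.

\begin{result}\label{main1}
Assume that $a\le1$, that $\Delta\lambda\ge3\ell$ if $\Sigma=0$, and that
\eqref{HPsi} holds for $k\le\lceil6\ell\rceil$. Then, with $C$ depending only on
$c$,
\[
D_n\le C\Big(\sqrt n\,\rho+\tau\sqrt{n\ell}+\frac1n\Big).
\]
\end{result}

This is \eqref{eq:CDM} as soon as $\tau^2\le C'n^{-3}/\ell$. That covers both
families of examples in \cite{CDM}, where \eqref{HPsi} is checked with $\tau^2$
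of order $n^{-4}$. For $\tau^2=C'n^{-2}$ we obtain \eqref{eq:CDM} when
$\rho\ge\sqrt\ell/n$, and in general we obtain it with the remainder
$\sqrt{\ell/n}$ in place of $1/n$. Some such change is unavoidable.

\begin{result}\label{main2}
The assumptions \eqref{eq:assumptions} do not imply \eqref{eq:CDM}. There are
absolute constants $c,C',\tilde c$ and $c_0>0$ such that, for every large $n$,
some process satisfies \eqref{eq:assumptions} with $\rho\le n^{-2}$ and
$D_n\ge c_0/\sqrt n$.
\end{result}

The other main result of \cite{CDM} is a lower bound on $D_n$ in terms of
$\rho$. It holds as stated, and Theorem \ref{thm:LB} recovers it in a few lines.

Section \ref{sec:results} contains the precise statements and a comparison with
earlier arguments. The upper bound is proved in Section \ref{sec:proofUB} and
the lower bound in Section \ref{sec:proofLB}. Appendix \ref{app} contains the
counterexample and the verification of the examples; the proof of Main Result
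\ref{main1} does not use it. No result of \cite{CDM} is used in any proof.

\subsubsection*{Setting and notation}

Let $P$ be the law of $Y$, and let $N$ be the standard normal law, with density
$\varphi$ and characteristic function $\phi(z)=e^{-z^2/2}$. An affine change of
variables gives $D_n=\|P^{\otimes n}-N^{\otimes n}\|_{TV}$, where
$\|Q-Q'\|_{TV}=\sup_A|Q(A)-Q'(A)|$.

The L\'evy measure $\Pi$ of $Y$ is the image of $\Delta\nu$ under
$x\mapsto x/(s\sqrt\Delta)$. It is supported in $[-a,a]$, and
$\Sigma^2/s^2+\int x^2\Pi(dx)=1$. The cumulants of $Y$ of order $j\ge3$ are
$\kappa_j=\int x^j\Pi(dx)$, so that $\rho^2=\kappa_3^2+\kappa_4^2$. Since the
jumps are bounded, $\widehat P(z)=\E e^{izY}$ is entire and the
L\'evy--Khintchine formula holds for all complex $z$
\cite[Theorem 25.17]{Sato}. We write it as
\begin{equation}\label{eq:LK}
\widehat P(z)=\phi(z)e^{R(z)},\qquad
R(z)=\int\Big(e^{izx}-1-izx+\frac{z^2x^2}2\Big)\Pi(dx).
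\end{equation}

The Hellinger distance is given by $H^2(Q,Q')=\int(\sqrt{dQ}-\sqrt{dQ'})^2$. It
dominates the total variation distance, and its square is subadditive on
products \cite[Section 2.4]{Tsy}. Hence
\begin{equation}\label{eq:tensor}
D_n\le\sqrt n\,H(P,N).
\end{equation}

Throughout, $K$ is any integer with $6\ell\le K\le401\ell$; the upper limit is
there to accommodate \eqref{eq:assumptions}. For an interval $J\subset\R$ and a
smooth function $F$, define the seminorm
\[
\|F\|_J^2=\sum_{k=0}^K\frac1{2^kk!}\int_J|F^{(k)}(t)|^2dt.
\]

\section{Distance between the increments and a Gaussian sample}\label{sec:results}

\subsection{Upper bounds}

\begin{theorem}\label{thm:UB}
Let $c\ge1$ and $\theta=\|\Psi\|_{[c\ell,\infty)}$. If $a\le1$ and
$p\le e^{-3\ell}$, then
\[
D_n\le C\Big(\sqrt n\,\rho+\sqrt n\,\theta+\frac1n\Big),
\]
where $C$ depends only on $c$.
\end{theorem}

If \eqref{HPsi} holds for $k\le K$, then $\theta^2\le(K+1)\tau^2$. Taking
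$K=\lceil6\ell\rceil$ gives Main Result \ref{main1}. For symmetric jumps, the
derivatives in \eqref{HPsi} and the factor $\sqrt\ell$ can both be removed.

\begin{corollary}\label{cor:sym}
Assume that $\nu$ is symmetric, $a\le1$, $p=0$, and \eqref{HPsi} holds for
$k=0$. Then $D_n\le C(\sqrt n\,\rho+\sqrt n\,\tau+1/n)$, where $C$ depends only
on $c$.
\end{corollary}

\subsubsection{Comments}

\paragraph{Discussion on the assumptions.}
For $n\ge3$, the assumptions \eqref{eq:assumptions} imply those of Main Result
\ref{main1}. For $n\le2$ there is nothing to prove, since $D_n\le1\le2/n$. We
need neither the logarithm in the bound on $a$ nor the condition on
$c\tilde c$.

\paragraph{Discussion on the remainder.}
In the last step of \cite[Section 4.1]{CDM}, the frequencies $|t|>c\ell$
contribute up to a multiple of $\ell n^{-2}$ to the weighted $L^2$ distance
called $D^2$ there, and this contribution is omitted. Since $D^2$ enters the
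bound through $\sqrt{nD^2}$, restoring it produces the term $\sqrt{\ell/n}$ that
we find. The corrected remainder still tends to zero, so under
\eqref{eq:assumptions} it remains true that $D_n\to0$ when $n\to\infty$ and
$\sqrt n\rho\to0$.

Proposition \ref{prop:counter} below shows that the term $\sqrt n\,\theta$ in
Theorem \ref{thm:UB} is attained up to a constant. With Corollary \ref{cor:sym},
it also shows that the best remainder under \eqref{eq:assumptions} is exactly of
order $n^{-1/2}$ when $\nu$ is symmetric and $p=0$. In general the best remainder
under \eqref{eq:assumptions} lies between $n^{-1/2}$ and $\sqrt{\ell/n}$. We do
not decide whether the factor $\sqrt\ell$ is needed.

\paragraph{Relation to earlier proofs.}
Three ideas are taken from \cite{CDM}: replacing $1/\varphi$ by a Taylor
polynomial on an interval of length of order $\sqrt\ell$, applying Plancherel's
formula, and cutting the frequencies at $c\ell$. They are dictated by the form of
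\eqref{HPsi}. The rest is shortened as follows.
\begin{itemize}
\item Inequality \eqref{eq:tensor} reduces the problem to one increment. It
replaces the expansion of an $n$-fold weighted $L^2$ distance and the control of
its cross terms. The inequality is classical, and \cite[Appendix B]{CDM} uses it
for another purpose.
\item One bound on $\widehat P-\phi$ in a complex rectangle controls all
derivatives at once, by Cauchy's formula. It replaces the induction and the
Hermite estimates.
\item The same rectangle gives the tails of $Y$ by Chernoff's bound. No compound
Poisson approximation is needed.
\end{itemize}
The untruncated formula for the $\chi^2$ distance to $N$ in terms of derivatives
of the characteristic function is due to Bobkov, Chistyakov and G\"otze
\cite{BCG}. Their work, and more recently \cite{LLL}, uses complex analysis for
the central limit theorem in that distance.

\subsection{Lower bounds}

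The first bound proves Main Result \ref{main2}. The process is a walk on a fine
lattice, smoothed just enough to satisfy \eqref{HPsi}.

\begin{proposition}\label{prop:counter}
There are absolute constants $C',c_0,n_0>0$ with the following property. Let
$n\ge n_0$ and $0<h\le n^{-1/2}$, and let $X$ be the centered process with
\[
\Delta=1,\qquad\eps=2h,\qquad\Sigma^2=\frac{\ell h^2}{2\pi^2},\qquad
\nu=\frac{1-\Sigma^2}{2h^2}(\delta_h+\delta_{-h}).
\]
Then \eqref{eq:assumptions} holds with $c=22$ and $\tilde c=1$. Moreover
$\rho\le h^2$, $\theta^2\le C'n^{-2}$ and $D_n\ge c_0/\sqrt n$.
\end{proposition}

For $h=1/n$ the right side of \eqref{eq:CDM} is at most $2C/n$, so
\eqref{eq:CDM} fails for large $n$. The second bound concerns the cumulant term.

\begin{theorem}\label{thm:LB}
There is an absolute constant $C$ such that, whenever $\rho>0$,
\[
D_n\ge1-\frac C{n\rho^2}-\frac{C(1\vee a)^8}n.
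\]
\end{theorem}

For $a\le\ell^2$ this gives Main Result 2 of \cite{CDM}, with the explicit
sequence $\alpha_n=C\ell^{16}/n$ and no condition on $\lambda$. As in
\cite{CDM}, the test is based on third and fourth moments. It is simpler because
it may use the true mean and variance. We do not reprove
\cite[Theorem 5]{CDM}, which compares the sample with all Gaussian laws.

\subsection{Examples}

The following condition, a uniform version of Orey's \cite{Orey}, yields the
remainder $1/n$ with no assumption on $\Psi$.

\begin{proposition}\label{prop:ex}
Assume that $a\le\ell^{-1/2}$ and that, for some $\beta\in(0,2)$ and $\gamma>0$,
\begin{equation}\label{eq:Orey}
\Sigma^2+\int_{|x|\le r}x^2\nu(dx)\ge\gamma s^2(r/\eps)^{2-\beta},
\qquad0<r\le\eps.
\end{equation}
Then \eqref{eq:CDM} holds with $C$ depending only on $\beta$ and $\gamma$.
\end{proposition}

Both families of \cite[Section 2.3]{CDM} satisfy \eqref{eq:Orey}. If
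$\int x^2\nu(dx)\le c_\Sigma^2\Sigma^2$, take $\gamma=1/(1+c_\Sigma^2)$ and any
$\beta$. If $\nu$ has a density between $c_-|x|^{-1-\beta}$ and
$c_+|x|^{-1-\beta}$ on $[-\eps,\eps]$, take $\gamma=c_-/c_+$.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:UB}}\label{sec:proofUB}

\subsubsection{Preliminary: an application of Cauchy's formula}

\begin{lemma}\label{lem:Cauchy}
Let $F$ be entire and let $g:\R\to[0,\infty)$ be measurable. Suppose that
$|F(u+iv)|^2\le g(u)e^{3v^2/2}$ whenever $u+iv$ is within distance $21\sqrt\ell$
of the interval $J$. Then $\|F\|_J^2\le150\int_\R g$.
\end{lemma}

\begin{proof}
Let $k\le K$ and $r=\sqrt{k+1}\le21\sqrt\ell$. For $t\in J$, Cauchy's formula on
the circle of radius $r$ and the Cauchy--Schwarz inequality give
\[
|F^{(k)}(t)|^2\le\frac{k!^2}{r^{2k}}\int_0^{2\pi}|F(t+re^{i\alpha})|^2\frac{d\alpha}{2\pi}
\le\frac{k!^2e^{3(k+1)/2}}{(k+1)^k}\int_0^{2\pi}g(t+r\cos\alpha)\frac{d\alpha}{2\pi}.
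\]
Integrate over $t\in J$ and use $k!\le(k+1)^{k+1}e^{-k}$, which follows from
$\log k!\le\int_1^{k+1}\log x\,dx$. This yields
\[
\frac1{2^kk!}\int_J|F^{(k)}|^2\le e^{3/2}(k+1)\Big(\frac{\sqrt e}2\Big)^k\int_\R g.
\]
Summing over $k$ gives the constant $e^{3/2}(1-\sqrt e/2)^{-2}<150$.
\end{proof}

\subsubsection{Proof of the theorem}

Since $D_n\le1$, we may assume that $\sqrt n\,\rho\le1$ and $\theta<\infty$.
Below, $C$ depends only on $c$ and may change from line to line.

\paragraph{Step 1: a bound in the complex plane.}
Taylor's formula gives
$|e^w-\sum_{j\le3}w^j/j!|\le|w|^4e^{|\operatorname{Re}w|}/24$. Apply it in
\eqref{eq:LK} with $w=izx$, where $z=u+iv$ and $|x|\le a\le1$:
\[
|R(z)|\le\frac{|\kappa_3||z|^3}6+\frac{\kappa_4|z|^4e^{|v|}}{24}
\le\rho\,(1+|z|^4)e^{|v|}.
\]
On the rectangle $B=\{|u|\le(c+21)\ell,\ |v|\le21\sqrt\ell\}$ it follows that
$|R|\le Cn^{-1/2}\ell^4e^{21\sqrt\ell}\le C$. In particular
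\begin{equation}\label{eq:mgf}
\E e^{yY}=e^{y^2/2+R(-iy)}\le Ce^{y^2/2},\qquad |y|\le21\sqrt\ell.
\end{equation}
Also $|e^R-1|\le C|R|$ on $B$. Since $|\phi(z)|^2=e^{-u^2+v^2}$, we get
\begin{equation}\label{eq:complex}
|\widehat P(z)-\phi(z)|^2\le C\rho^2(1+|z|^4)^2e^{2|v|-u^2+v^2}
\le C\rho^2e^{-u^2/2}e^{3v^2/2},\qquad z\in B.
\end{equation}

\paragraph{Step 2: the Fourier side.}
Let $J_0=[-c\ell,c\ell]$ and $J_1=[c\ell,\infty)$. By \eqref{eq:complex} and
Lemma \ref{lem:Cauchy}, $\|\widehat P-\phi\|_{J_0}^2\le C\rho^2$. The same lemma
with $g(u)=e^{-u^2}\1_{\{u\ge\ell-21\sqrt\ell\}}$ gives
\[
\|\phi\|_{J_1}^2\le150\,e^{-6(\ell-21\sqrt\ell)}\int_\R e^{6u-u^2}du\le Cn^{-3}.
\]
The constant function $p$ has $\|p\|_{J_0}^2=2c\ell p^2\le Cn^{-3}$. Since
$\Psi=\widehat P-p$ and $\Psi(-t)=\overline{\Psi(t)}$, we conclude that
\begin{equation}\label{eq:Fourier}
\|\Psi-\phi\|_\R^2\le2\|\widehat P-\phi\|_{J_0}^2+2\|p\|_{J_0}^2
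+4\theta^2+4\|\phi\|_{J_1}^2\le C(\rho^2+\theta^2+n^{-3}).
\end{equation}

\paragraph{Step 3: the Hellinger distance.}
By \eqref{eq:Fourier}, the Fourier transform $\Psi$ of the finite signed measure
$P-p\delta_0$ is square integrable. Hence $P=p\delta_0+f(x)dx$ for an integrable
function $f$, which is nonnegative because $P$ is. We use
$(\sqrt f-\sqrt\varphi)^2\le(f-\varphi)^2/\varphi$ on $I=\{x:x^2\le K\}$ and
$(\sqrt f-\sqrt\varphi)^2\le f+\varphi$ elsewhere. This gives
\[
H^2(P,N)\le p+P(I^c)+N(I^c)+\int_I\frac{(f-\varphi)^2}{\varphi}.
\]
Chernoff's bound with $y=\pm\sqrt K$ in \eqref{eq:mgf}, and the same bound for
$N$, give $P(I^c)+N(I^c)\le Ce^{-K/2}\le Cn^{-3}$.

For $x\in I$, a Poisson variable with mean $x^2/2$ exceeds $K$ with probability
at most $1/2$, by Markov's inequality. In other words,
$e^{x^2/2}\le2\sum_{k\le K}x^{2k}/(2^kk!)$ on $I$. By Plancherel's formula,
\[
\int_I\frac{(f-\varphi)^2}{\varphi}
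\le2\sqrt{2\pi}\sum_{k=0}^K\frac1{2^kk!}\int_\R x^{2k}(f-\varphi)^2dx
=\sqrt{\frac2\pi}\,\|\Psi-\phi\|_\R^2.
\]
Thus $H^2(P,N)\le C(\rho^2+\theta^2+n^{-3})$ by \eqref{eq:Fourier}, and the
theorem follows from \eqref{eq:tensor}. \qed

\begin{remark}
If $\Sigma=0$ and $\lambda<\infty$, the event that no jump occurs puts an atom at
$x_0=-\int x\,\Pi(dx)$. When $x_0\ne0$, the natural definition of $\Psi$ is
therefore $\widehat P(t)-pe^{itx_0}$. Theorem \ref{thm:UB} holds for this
definition too. Replace $\delta_0$ by $\delta_{x_0}$ in Step 3. In Step 2, use
$x_0^2\le\Delta\lambda$ to get
$\|pe^{itx_0}\|_{J_0}^2\le2c\ell p^2e^{x_0^2/2}\le2c\ell p^{3/2}\le Cn^{-3}$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:LB}}\label{sec:proofLB}

Let $Q_3(x)=x^3-3x$ and $Q_4(x)=x^4-6x^2+3$. The polynomial $Q_m$ has mean
$\kappa_m$ under $P$. Under $N$ it has mean $0$ and variance $m!$. Choose
$m\in\{3,4\}$ so that $\kappa=|\kappa_m|$ is largest; then $\kappa^2\ge\rho^2/2$.
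Put $A=1\vee a$. Since $|\kappa_j|\le A^{j-4}\kappa$ for $j\ge4$, the formula for
moments in terms of cumulants gives
\[
\E Y^8=\kappa_8+28\kappa_6+56\kappa_3\kappa_5+35\kappa_4^2+210\kappa_4
+280\kappa_3^2+105\le C(1+A^4\kappa+A\kappa^2)\le C(1+A^8\kappa^2).
\]
Hence $\E Q_m(Y)^2\le C(1+A^8\kappa^2)$. Let $E$ be the set of $y\in\R^n$ with
$|n^{-1}\sum_jQ_m(y_j)|\ge\kappa/2$. By Chebyshev's inequality,
\[
N^{\otimes n}(E)\le\frac{96}{n\kappa^2},\qquad
P^{\otimes n}(E^c)\le\frac{C(1+A^8\kappa^2)}{n\kappa^2}.
\]
The result follows from $D_n\ge1-N^{\otimes n}(E)-P^{\otimes n}(E^c)$. \qed

\appendix

\section{Technical results}\label{app}

\subsection{Removing the derivatives: proof of Corollary \ref{cor:sym}}

\begin{lemma}\label{lem:noder}
Assume that $p=0$, $a\le1$ and $\sqrt n\,\rho\le1$. For $c\ge1$, the inequality
\[
\|\Psi\|_{[(c+21)\ell,\infty)}^2\le C\int_{c\ell}^\infty|\Psi(u)|^q\,du
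\]
holds with an absolute constant $C$ in each of the following cases:
\textup{(a)} $\nu$ is symmetric and $q=2$; \textup{(b)} $a\le\ell^{-1/2}$ and
$q=2e^{-21}$.
\end{lemma}

\begin{proof}
Here $\Psi=\widehat P$. Taking real parts in the L\'evy--Khintchine exponent
gives
\begin{equation}\label{eq:modulus}
|\Psi(u+iv)|=\E e^{-vY}\cdot\exp\Big(-\frac{\Sigma^2u^2}{2s^2}
-\int e^{-vx}(1-\cos ux)\,\Pi(dx)\Big).
\end{equation}
Let $|v|\le21\sqrt\ell$. In case (a), $e^{-vx}$ may be replaced by
$\cosh(vx)\ge1$. In case (b), $e^{-vx}\ge e^{-21}$ on the support of $\Pi$.
Compare with \eqref{eq:modulus} at $v=0$ and use \eqref{eq:mgf}, whose constant
is absolute (take $c=1$ in Step 1). In both cases we get
$|\Psi(u+iv)|^2\le Ce^{v^2}|\Psi(u)|^q$. Now apply Lemma \ref{lem:Cauchy} with
$g=C|\Psi|^q\1_{[c\ell,\infty)}$.
\end{proof}

To prove Corollary \ref{cor:sym}, we may assume $\sqrt n\,\rho\le1$. Apply
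Theorem \ref{thm:UB} with $c+21$ in place of $c$; Lemma \ref{lem:noder}(a) gives
$\theta\le C\tau$. \qed

\subsection{Proof of Proposition \ref{prop:counter}}

Here $s=1$, $p=0$, $a=2h$, $\kappa_3=0$ and $\rho=\kappa_4\le h^2\le1/n$. Put
$\omega=2\pi/h\ge2\pi\sqrt n$, so that $\Sigma^2\omega^2=2\ell$. For large $n$ we
have $\ell=\log n$, $\Sigma^2\le1/6$ and $2\Sigma^2\omega\le1$. Also
$\lambda\ge5n/6$, so the first three conditions in \eqref{eq:assumptions} hold
for large $n$. The characteristic function is
\[
\Psi(t)=\exp\Big(-\frac{\Sigma^2t^2}2-(1-\Sigma^2)\frac{1-\cos ht}{h^2}\Big).
\]

\paragraph{Control of $\theta$.}
Write $t\ge0$ as $t=j\omega+u$, with $j\ge0$ an integer and $|u|\le\omega/2$.
Since $1-\cos y\ge2y^2/\pi^2$ for $|y|\le\pi$, we have
$\Psi(t)^2\le e^{-\Sigma^2t^2-u^2/3}$. For $j\ge1$ we also use
\[
\Sigma^2t^2\ge\Sigma^2(2\omega t-\omega^2)\ge2\ell(2j-1)-|u|.
\]
Therefore
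\[
\int_\ell^\infty\Psi(t)^2dt\le\int_\ell^\infty e^{-u^2/3}du
+\sum_{j\ge1}n^{-2(2j-1)}\int_\R e^{|u|-u^2/3}du\le Cn^{-2}.
\]
Lemma \ref{lem:noder}(a), with $K=\lfloor401\ell\rfloor$, gives
$\|\Psi\|_{[22\ell,\infty)}^2\le C'n^{-2}$ for an absolute constant $C'$. Each
term of the sum defining this seminorm obeys the same bound. This is the last
condition in \eqref{eq:assumptions}, with $c=22$.

\paragraph{A test.}
Let $2m+1$ be the largest odd integer not exceeding $n$. For each of the first
$2m+1$ observations $y$, toss a coin that shows heads with probability
$(1+\cos\omega y)/2$. Since $\Psi(\omega)=1/n$, the tosses are independent with
probability of heads
\[
x_1=\frac{1+1/n}2\quad\text{under }P,\qquad
x_0=\frac{1+e^{-\omega^2/2}}2\quad\text{under }N.
\]
Both lie in $[\frac12,\frac12+\frac1{2n}]$, and $x_1-x_0\ge1/(4n)$. Let $M(x)$ be
the probability of a majority of heads when each toss has probability $x$. Using
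$\binom{2m}m\ge4^m/(2\sqrt m)$, we have on that interval, for large $n$,
\[
M'(x)=(2m+1)\binom{2m}m\big(x(1-x)\big)^m\ge\sqrt m\,(1-n^{-2})^m\ge\frac{\sqrt n}2.
\]
The rejection probabilities of a randomized test under two laws differ by at
most their total variation distance. Hence
$D_n\ge M(x_1)-M(x_0)\ge1/(8\sqrt n)$. \qed

\subsection{Proof of Proposition \ref{prop:ex}}

We may assume $\sqrt n\,\rho\le1$. If $\Sigma=0$ and $\lambda<\infty$, the left
side of \eqref{eq:Orey} is at most $\lambda r^2$, which is impossible for small
$r$. Thus $p=0$.

Let $u\ge\sqrt\ell$ and $\eta=a\wedge u^{-1}$, so that $\eta/a\ge\sqrt\ell/u$. We
use \eqref{eq:modulus} at $v=0$, the bound $1-\cos y\ge y^2/3$ for $|y|\le1$, and
\eqref{eq:Orey} with $r=\eta s\sqrt\Delta$:
\[
-\log|\Psi(u)|\ge\frac{u^2}3\Big(\frac{\Sigma^2}{s^2}+\int_{|x|\le\eta}x^2\Pi(dx)\Big)
\ge\frac{\gamma u^2}3\Big(\frac\eta a\Big)^{2-\beta}
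\ge\frac{\gamma\ell}3\Big(\frac u{\sqrt\ell}\Big)^\beta.
\]
With $q=2e^{-21}$ and the substitution $u=y\sqrt\ell$, it follows that
\[
\int_\ell^\infty|\Psi(u)|^qdu
\le\sqrt\ell\int_{\sqrt\ell}^\infty e^{-q\gamma\ell y^\beta/3}dy
\le\sqrt\ell\,e^{-q\gamma\ell^{1+\beta/2}/6}\int_0^\infty e^{-q\gamma y^\beta/6}dy
\le C_{\beta,\gamma}\,n^{-3}.
\]
Lemma \ref{lem:noder}(b) and Theorem \ref{thm:UB} with $c=22$ now give
\eqref{eq:CDM}. \qed

\end{document}
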